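\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}

\title[The Becker--D\"oring equations with irregular rates]{Convergence to equilibrium for the Becker--D\"oring equations with irregular rate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the long-time limit of the Becker--D\"oring equations. By the theorem of Ball, Carr and Penrose, a solution converges strongly to the equilibrium of the same mass if there is one, and weakly to the critical equilibrium otherwise. The classical proofs need two regularity hypotheses: the detailed balance coefficients $Q_r$ have a root limit, and fragmentation dominates coagulation at every large cluster size when the monomers are undersaturated.

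The first main result removes both hypotheses. If the coagulation rates satisfy $a_r=O(r)$ and $a_rQ_r$ lies between two exponentials, the conclusion holds for every solution of finite mass. This includes all rates that are bounded above and away from zero, however they oscillate.

The second main result dispenses with the exponential lower bound. In particular, every subcritical solution of finite free energy converges strongly, with no further condition on the rates. An example with bounded rates shows that finite free energy cannot be omitted.

Without a root limit the free energy is not weakly continuous, and it can be stored in large clusters. Persistent storage is excluded by estimating both the dissipation and the flux towards large sizes with the scale function of a birth--death chain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and convergence to equilibrium}
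The Becker--D\"oring equations \cite{BD,BCP} for the concentrations $c_r(t)\ge0$ of clusters of $r$ particles are
\begin{equation}\label{BD}
 \dot c_r=J_{r-1}-J_r\quad(r\ge2),\qquad \dot c_1=-J_1-\sum_{r\ge1}J_r,\qquad
 J_r=a_rc_1c_r-b_{r+1}c_{r+1}.
\end{equation}
All fluxes $J_r$ vanish on the states $c_r=Q_rz^r$, $z\ge 0$, where
\[
 Q_1=1,\qquad b_{r+1}Q_{r+1}=a_rQ_r .
\]
The mass of such a state, the saturation concentration and the critical mass are
\[
 M(z)=\sum_{r\ge1}rQ_rz^r,\qquad \frac1{z_s}=\limsup_{r\to\infty}Q_r^{1/r},\qquad
 \rho_s=\sup_{z<z_s}M(z).
\]
Both $z_s$ and $\rho_s$ may be infinite. The following is assumed throughout.

\begin{assumption}\label{ass}\
\begin{enumerate}[(a)]
\item There is $A>0$ such that $0<a_r\le Ar$ and $b_{r+1}>0$ for all $r\ge1$.
\item $z_s>0$.
\end{enumerate}
\end{assumption}

Part (a) is the usual condition for existence, and (b) says that there is a nonzero equilibrium. As in \cite{BCP}, a \emph{solution} is a sequence of non-negative, locally absolutely continuous functions on $[0,\infty)$ such that $\sum rc_r$ is locally bounded, $\sum b_rc_r$ is locally integrable and \eqref{BD} holds almost everywhere. We use two facts from \cite[\S2]{BCP}. Under (a), a solution exists for all non-negative initial data of finite mass. Moreover, every solution conserves its mass,
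\[
 \sum_{r\ge1}rc_r(t)=\rho\qquad\text{for all } t\ge0 .
\]
We always take $\rho>0$. Uniqueness is not needed, since our results apply to every solution.

Let $z_\rho$ be the root of $M(z)=\rho$ if $\rho<\rho_s$, and let $z_\rho=z_s$ if $\rho\ge\rho_s$. Note that $\rho_s<\infty$ implies $z_s<\infty$. Thermodynamics predicts that
\begin{equation}\label{weak}
 \lim_{t\to\infty}c_r(t)=Q_rz_\rho^r\qquad\text{for all } r\ge1 .
\end{equation}
For $\rho>\rho_s$ this says that the mass $\rho-\rho_s$, and no more, escapes to infinite size. For $\rho\le\rho_s$, mass conservation and Scheff\'e's lemma turn \eqref{weak} into
\begin{equation}\label{strong}
 \lim_{t\to\infty}\sum_{r\ge1}r\,\bigl|c_r(t)-Q_rz_\rho^r\bigr|=0 .
\end{equation}
The prediction comes from minimizing, at fixed mass, the free energy
\[
 V(c)=\sum_{r\ge1}c_r\Bigl(\log\frac{c_r}{Q_r}-1\Bigr).
\]
Indeed, with $\Psi(x)=x\log x-x+1\ge0$, every state of mass $\rho$ satisfies
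\begin{equation}\label{relent}
 V(c)-V_\rho=\sum_{r\ge1}Q_rz_\rho^r\,\Psi\Bigl(\frac{c_r}{Q_rz_\rho^r}\Bigr),
 \qquad\text{where}\quad V_\rho=\rho\log z_\rho-\sum_{r\ge1}Q_rz_\rho^r .
\end{equation}

For $z_s<\infty$, the convergence \eqref{weak} was proved in \cite{BCP,BC,Sl} under growth bounds and the two regularity hypotheses
\begin{gather}
 \lim_{r\to\infty}Q_r^{1/r}\ \text{ exists}, \label{H1}\\
 \text{for each } z<z_s,\quad a_rz\le b_r\ \text{ for all large } r. \label{H2}
\end{gather}
Neither enters the formulation of \eqref{weak}. To our knowledge it has remained open whether \eqref{weak} holds without them. The first main result shows that it does.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass} holds and
\begin{equation}\label{explower}
 \liminf_{r\to\infty}\,(a_rQ_r)^{1/r}>0 .
\end{equation}
Then every solution of mass $\rho$ satisfies \eqref{weak}, and also \eqref{strong} if $\rho\le\rho_s$. Moreover $V(c(t))\to V_\rho$ as $t\to\infty$.
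\end{theorem}

\begin{remark}
The hypotheses restrict only the size of the rates. They hold whenever $C^{-1}\le a_r\le Cr$ and $C^{-1}\le b_{r+1}/a_r\le C$. Periodic rates and every realization of random rates within these bounds are therefore allowed. Here are two examples with $a_r=1$, $z_s=1$ and $\rho_s<\infty$.

The odd--even rates $b_r=2^{(-1)^r}(1+r^{-1/3})$ violate \eqref{H2}. A system with magic numbers $1,2,4,8,\dots$ is given by
\[
 Q_r=\exp\Bigl(1-r^{2/3}-\min_{k\ge0}|r-2^k|\Bigr),\qquad b_{r+1}=Q_r/Q_{r+1}\in[e^{-1},e^2].
\]
It violates both \eqref{H1} and \eqref{H2}. In this system there are arbitrarily large clusters that grow by a fixed factor in an undersaturated vapor.
\end{remark}

\subsection{Rates without an exponential lower bound}
If \eqref{explower} fails, a state of finite mass may have infinite free energy, and the initial data begin to matter. Set
\[
 w_1=0,\qquad w_r=\max_{1\le l<r}\log^+\frac1{a_lQ_l}\quad(r\ge2),
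\]
so that \eqref{explower} is the statement $w_r=O(r)$.

\begin{theorem}\label{thm:general}
Suppose Assumption~\ref{ass} holds, and let $c$ be a solution of mass $\rho$ with $V(c(0))<\infty$. Then each one of the following conditions implies \eqref{weak}, and hence \eqref{strong} if $\rho\le\rho_s$.
\begin{enumerate}[(i)]
\item $\rho<\rho_s$.
\item There are integers $r_1<r_2<\cdots$ with $r_{k+1}/r_k\to1$ and $Q_{r_k}^{1/r_k}\to1/z_s$.
\item $\limsup_{r\to\infty}w_r^{1/r}\le1$ and $\sum_r w_rc_r(0)<\infty$.
\end{enumerate}
\end{theorem}

Condition (ii) is weaker than \eqref{H1} and puts no lower bound on $a_r$. The first half of (iii) fails only if $a_rQ_r$ is doubly exponentially small along a subsequence, and the second half holds for all finitely supported data. The assumption on the free energy cannot be dropped.

\begin{theorem}\label{thm:example}
There are rates $0<a_r,b_r\le1$ with $Q_r^{1/r}\to0$, so that $z_s=\rho_s=\infty$, with the following property. For every $\rho>0$ there is a solution of mass $\rho$ such that
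\[
 \lim_{T\to\infty}\frac1T\int_0^Tc_r(t)\dd t=0\qquad\text{for all } r\ge1 .
\]
\end{theorem}

\begin{remark}
One case of finite free energy is not decided here: $\rho\ge\rho_s$ when both (ii) and (iii) fail. It can occur only if $Q_r^{1/r}$ has no limit and, in addition, $a_rQ_r$ is superexponentially small along a subsequence.
\end{remark}

The energy inequality is established in \S\ref{s:energy}. Parts (i) and (ii) of Theorem~\ref{thm:general} are proved in \S\ref{s:tail}, part (iii) and Theorem~\ref{thm:main} in \S\ref{s:super}, and Theorem~\ref{thm:example} in \S\ref{s:example}.

\subsection{Relation with earlier work}
Ball, Carr and Penrose \cite{BCP} proved \eqref{weak} for rapidly decaying data, and also treated $z_s=\infty$. Ball and Carr \cite{BC} removed the decay condition, and Slemrod \cite{Sl} allowed $a_r,b_r=O(r)$. The roles of the hypotheses are explained in the survey \cite[\S2.2]{HY}. Condition \eqref{H1} makes $V(c)-\log z_s\sum rc_r$ weak$^*$ continuous, so that the invariance principle yields a single limit. Condition \eqref{H2} gives the tail bound that identifies this limit. The extensions to more general coagulation--fragmentation equations \cite{C05,C07} and the quantitative theory \cite{JN,CL,MP,CEL17,CEL19} also work with regular rates. Randomly perturbed rates were studied formally, at constant monomer concentration, in \cite{WC}.

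Recently Scholten \cite{Sch} determined the long-time limit of the two-component system, where weak$^*$ continuity also fails, by a logarithmic Sobolev inequality. The main theorem of \cite{Sch} assumes coagulation rates comparable to a power of the size and regular asymptotics for the ratios of the detailed balance coefficients. That paper also reports improved hypotheses for one component. We have not compared those hypotheses with ours, and there may be some overlap.

Several of our tools are known. The tail sums $\sum_{l\ge r}c_l$ were used in \cite{LM}, and Lemma~\ref{lem:max} is a variant of the maximum principles in \cite{BC,CEL19}. Measuring the dissipation against the moving state $Q_rc_1(t)^r$ goes back to Jabin and Niethammer \cite{JN}. For a continuum model, Conlon and Schlichting \cite[\S5]{CS} bound by the dissipation the measure of the times at which the order parameter is large, and insert this bound into a linear moment estimate. Steps 2 and 3 in \S\ref{s:proofsuper} use this technique for a set of times whose measure need not be finite. The scale function of a birth--death chain is classical.

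\subsection{Transformation to \texorpdfstring{$z_s=1$}{zs=1}}\label{s:scaling}
If $z_s<\infty$, then $\tilde c=c/z_s$ solves \eqref{BD} with the rates $\tilde a_r=z_sa_r$ and $\tilde b_r=b_r$. One has
\[
 \tilde Q_r=z_s^{r-1}Q_r,\qquad \tilde z_s=1,\qquad \tilde w_r=w_r+O(r),\qquad
 V(c)=z_s\tilde V(\tilde c)+\rho\log z_s .
\]
The hypotheses and conclusions of Theorems~\ref{thm:main} and~\ref{thm:general} are invariant under this change. We use it in \S\ref{s:super}.

\section{The energy inequality}\label{s:energy}

\subsection{Basic properties and results}
Let $G_r=\sum_{l\ge r}c_l$. Since $\sum_N|J_N|$ is locally integrable, summation of \eqref{BD} gives
\begin{equation}\label{tails}
 \dot G_r=J_{r-1}\quad(r\ge2),\qquad\text{while}\qquad \sum_{r\ge1}G_r=\rho,\qquad G_r\le\frac\rho r .
\end{equation}
The monomer equation can be written as
\begin{equation}\label{monomer}
 \dot c_1=f-\lambda c_1,\qquad f=b_2c_2+\sum_{r\ge2}b_rc_r,\qquad
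 \lambda=a_1c_1+\sum_{r\ge1}a_rc_r\le2A\rho .
\end{equation}
Either $c_1(0)>0$, or $f>0$ near $t=0$. Hence $c_1(t)>0$ for $t>0$. By induction, using $\dot c_r\ge a_{r-1}c_1c_{r-1}-(a_r\rho+b_r)c_r$, every $c_r$ is positive for $t>0$. We may therefore define the dissipation
\[
 D(t)=\sum_{r\ge1}J_r\log\frac{a_rc_1c_r}{b_{r+1}c_{r+1}}\in[0,\infty].
\]
The inequality $(x-x')\log(x/x')\ge(\sqrt x-\sqrt{x'})^2$ gives
\begin{equation}\label{Dsqrt}
 D\ge\sum_{r\ge1}\Bigl(\sqrt{a_rc_1c_r}-\sqrt{b_{r+1}c_{r+1}}\Bigr)^2 .
\end{equation}

We shall also use
\begin{equation}\label{xlogx}
 -x\log x\le kx+e^{-k}\qquad(x\ge0,\ k\ge0).
\end{equation}
If $c$ has mass at most $\rho$ and $R\ge\rho$, then $c_r\le1$ for $r\ge R$, and so
\[
 \sum_{r\ge R}c_r|\log c_r|\le\eps\rho+\sum_{r\ge R}e^{-\eps r}\qquad\text{for every }\eps>0 .
\]
Thus $\sum c_r(\log c_r-1)$ is bounded on the states of mass at most $\rho$, and is continuous there under componentwise convergence. Assumption~\ref{ass}(b) gives $\log Q_r\le C_0r$ for some $C_0>0$. It follows that $V$ is bounded below on these states, and that
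\begin{equation}\label{finiteV}
 V(c)<\infty\quad\Longleftrightarrow\quad\sum_r c_r|\log Q_r|<\infty .
\end{equation}

The next statement is proved in \cite[\S4]{BCP} under additional hypotheses. We need it for every solution and for arbitrary $b_r$.

\begin{proposition}\label{prop:energy}
If $V(c(0))<\infty$, then for all $0\le s\le t$,
\[
 V(c(t))+\int_s^tD(\tau)\dd\tau\le V(c(s)).
\]
In particular $V(c(t))$ decreases to a finite limit $V_\infty$, and $\int_0^\infty D\dd t<\infty$.
\end{proposition}

\begin{lemma}\label{lem:slow}
If $V(c(0))<\infty$, then as $t\to\infty$,
\[
 c_r(t)-Q_rc_1(t)^r\to0\quad\text{for each } r,\qquad
 \sup_{|\tau|\le1}|c_1(t+\tau)-c_1(t)|\to0 .
\]
Moreover $\limsup_{t\to\infty}c_1(t)\le z_\rho$.
\end{lemma}

Consequently \eqref{weak} is equivalent to $c_1(t)\to z_\rho$.

\subsection{Proof of Proposition~\ref{prop:energy} and Lemma~\ref{lem:slow}}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
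It suffices to treat $s<t$ with $V(c(s))<\infty$. For $N\ge2$ put $u_1=c_1$ and $u_{N+1}=0$, and let $u_2,\dots,u_N$ solve the linear system
\[
 \dot u_r=I_{r-1}-I_r,\qquad I_r=a_rc_1u_r-b_{r+1}u_{r+1},\qquad u_r(s)=c_r(s).
\]
Its off-diagonal coefficients are non-negative, and $c_2,\dots,c_N$ solve it with the additional source $b_{N+1}c_{N+1}$ in the last equation. Hence $0<u_r\le c_r$ on $(s,t]$, and
\[
 \ddt\sum_{r=2}^N(c_r-u_r)\le b_{N+1}c_{N+1}.
\]
The integral of the right side over $[s,t]$ tends to $0$ as $N\to\infty$. So $u_r\to c_r$ on $[s,t]$ for each $r$.

Let $\ell_r=\log(u_r/Q_r)$ and $V_N=\sum_{r\le N}u_r(\ell_r-1)$. Summation by parts gives
\begin{equation}\label{VN}
 \dot V_N=-\sum_{r<N}I_r\log\frac{a_rc_1u_r}{b_{r+1}u_{r+1}}
 +\Bigl(\dot c_1+I_1+\sum_{r<N}I_r\Bigr)\log c_1-I_N\ell_N .
\end{equation}
We show that the last two terms make no positive contribution in the limit.

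Since $|I_r|\le a_rc_1c_r+b_{r+1}c_{r+1}$, the bracket in \eqref{VN} is bounded in modulus by $2(f+\lambda c_1)$, and it tends to $0$ almost everywhere by \eqref{BD}. The non-negative function
\[
 (f+\lambda c_1)|\log c_1|=(\dot c_1+2\lambda c_1)|\log c_1|
\]
is integrable on $(s,t)$, even if $c_1(s)=0$, because $x|\log x|$ and the primitive of $|\log x|$ are bounded on $(0,\rho]$. By dominated convergence the integral of the second term in \eqref{VN} tends to $0$.

For the third term, \eqref{xlogx} with $k=N$ gives
\[
 -I_N\ell_N=a_Nc_1u_N(\log Q_N-\log u_N)\le\rho\,a_N\bigl((C_0+1)Nc_N+e^{-N}\bigr).
\]
We have $\sum_N\int_s^ta_Nc_N\dd\tau<\infty$, so $N\int_s^ta_Nc_N\dd\tau\to0$ along a subsequence. Also $a_Ne^{-N}\to0$.

Now integrate \eqref{VN} and pass to the limit along this subsequence. We have $V_N(s)\to V(c(s))$, and Fatou's lemma applies to the first sum in \eqref{VN}. Finally $\liminf V_N(t)\ge V(c(t))$. Indeed $\sum u_r(\log u_r-1)$ converges by the continuity noted above, and Fatou's lemma applies to the terms $-u_r\log Q_r\ge-C_0rc_r$.
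\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Fix $r$. By \eqref{Dsqrt} we have $J_r^2\le C_rD$, so $J_r\in L^2(0,\infty)$. Each $\dot c_l$ with $l\ge2$ is bounded, and $\dot c_1\ge-2A\rho^2$ by \eqref{monomer}. Hence $\dot J_r$ is bounded below. If $|J_r(t)|\ge\eps$, then $|J_r|\ge\eps/2$ on an interval of fixed length on one side of $t$. Therefore $J_r(t)\to0$, and the first assertion follows by induction on $r$.

Next, $\dot c_2=J_1-J_2\to0$ and $c_2-Q_2c_1^2\to0$. This gives the second assertion. If $c_1(t_n)\to z$ with $t_n\to\infty$, Fatou's lemma gives $M(z)\le\rho$, whence $z\le z_\rho$.
\end{proof}

\section{Tail estimates below saturation}\label{s:tail}

\subsection{Results}
For $0<z<z_s$ let $\Gamma_r=\sum_{l\ge r}Q_lz^l$ be the tail of the equilibrium. The following bound replaces \eqref{H2}. It involves the rates only through $\Gamma_r$.

\begin{lemma}\label{lem:tail}
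If $c_1\le z<z_s$ on $[s,t]$, then
\begin{equation}\label{tailbound}
 G_r(t)\le\Gamma_r+\sum_{i\ge2}c_i(s)\min\Bigl\{1,\frac{\Gamma_r}{\Gamma_i}\Bigr\}\qquad\text{for all } r\ge2 .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:tight}
If $V(c(0))<\infty$ and $\limsup_{t\to\infty}c_1(t)<z_s$, then $\rho<\rho_s$ and $c_1(t)\to z_\rho$.
\end{proposition}

Theorem~\ref{thm:general}(i) follows at once, because for $\rho<\rho_s$ Lemma~\ref{lem:slow} gives $\limsup c_1\le z_\rho<z_s$. The same two statements show that, for solutions of finite free energy,
\begin{equation}\label{limsup}
 \rho\ge\rho_s\quad\Longrightarrow\quad\limsup_{t\to\infty}c_1(t)=z_s .
\end{equation}

\subsection{The maximum principle and proof of Proposition~\ref{prop:tight}}

\begin{lemma}\label{lem:max}
Let $c_1\le z$ on $[s,t]$, and let $N\ge2$, $\alpha\ge1$ and $\beta\ge\rho/N$. Let $q_1=0$, and let $q_2,\dots,q_N$ solve
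\begin{equation}\label{qsystem}
 \dot q_r=K_{r-1}-K_r,\qquad K_r=a_rzq_r-b_{r+1}q_{r+1}\quad(r<N),\qquad K_N=0 .
\end{equation}
Put $p_r=\alpha Q_rz^r+q_r$ and $P_r=\sum_{l=r}^Np_l$. If $G_r\le P_r+\beta$ for $2\le r\le N$ at time $s$, then the same holds at time $t$.
\end{lemma}

\begin{proof}
Let $W_r=G_r-P_r-\beta$ for $2\le r\le N+1$, where $P_{N+1}=0$. Then $W_{N+1}\le0$ at all times, and $W_r-W_{r+1}=c_r-p_r$. By detailed balance,
\[
 \dot P_2=\alpha a_1z^2-b_2p_2,\qquad \dot P_r=a_{r-1}zp_{r-1}-b_rp_r\quad(3\le r\le N).
\]
Together with \eqref{tails} and $c_1\le z$ this gives
\[
 \dot W_2\le b_2(W_3-W_2),\qquad
 \dot W_r\le a_{r-1}z(W_{r-1}-W_r)+b_r(W_{r+1}-W_r)\quad(3\le r\le N).
\]
Hence $\ddt\sum_{r=2}^NW_r^+\le C_N\sum_{r=2}^NW_r^+$, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $r\ge2$ and put $\alpha=1+\sum_{2\le i<r}c_i(s)/\Gamma_i$. Since $\Gamma_l$ decreases in $l$, we have for every $l\ge2$
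\[
 G_l(s)\le\sum_{l\le i<r}c_i(s)+G_r(s)\le\alpha\Gamma_l+G_r(s).
\]
Apply Lemma~\ref{lem:max} with $N\ge r$, $q=0$ and $\beta=G_r(s)+\alpha\Gamma_{N+1}+\rho/N$, and let $N\to\infty$. We obtain $G_r(t)\le\alpha\Gamma_r+G_r(s)$, which is \eqref{tailbound}.
\end{proof}

When \eqref{tailbound} is summed over $r$, a cluster of initial size $i$ contributes at most
\[
 E_i=\sum_{r\ge1}\min\{1,\Gamma_r/\Gamma_i\}.
\]
For $z/z_s<\theta<1$ there is $C_\theta$ with $\Gamma_r\le C_\theta\theta^r$ for all $r$. Splitting the sum at the point where $C_\theta\theta^r=\Gamma_i$, we find
\begin{equation}\label{Ei}
 E_i\le\frac{\log(C_\theta/\Gamma_i)}{\log(1/\theta)}+\frac1{1-\theta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Choose $z<z_s$ and $s$ with $c_1\le z$ on $[s,\infty)$. Since $\Gamma_i\ge Q_iz^i$, \eqref{Ei} gives $E_i\le C(i+|\log Q_i|)$. By Lemma~\ref{lem:tail}, Proposition~\ref{prop:energy} and \eqref{finiteV},
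\[
 \sum_{r\ge2}\sup_{t\ge s}G_r(t)\le M(z)+\sum_{i\ge2}c_i(s)E_i<\infty .
\]
Suppose $t_n\to\infty$ and $c_1(t_n)\to z'$. By Lemma~\ref{lem:slow} and the bound $G_N\le\rho/N$, we have $G_r(t_n)\to\sum_{l\ge r}Q_l(z')^l$ for each $r$. Dominated convergence in $\rho=\sum_rG_r(t_n)$ gives $\rho=M(z')$. Since $z'<z_s$, this means that $\rho<\rho_s$ and $z'=z_\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}(ii)}
By part (i) we may assume $\rho\ge\rho_s$. Suppose that $c_1(t)$ does not tend to $z_s$, and choose $z',z$ with $\liminf c_1<z'<z<z_s$. By \eqref{limsup} there are times $s_n<t_n$ with $s_n\to\infty$ and
\[
 c_1(s_n)=z,\qquad c_1\le z\ \text{ on }[s_n,t_n],\qquad c_1(t_n)=z' .
\]

If $r_k$ is the first term of the sequence in (ii) with $r_k\ge i$, then $\Gamma_i\ge Q_{r_k}z^{r_k}$, and $r_k/i\to1$ as $i\to\infty$. Hence
\[
 \limsup_{i\to\infty}\frac1i\log\frac1{\Gamma_i}\le\log\frac{z_s}z .
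\]
Letting $\theta\downarrow z/z_s$ in \eqref{Ei}, we get $\limsup E_i/i\le1$.

Given $\eps>0$, take any $m$ so large that $E_i\le(1+\eps)i$ for $i>m$. Summing \eqref{tailbound} over $r>R$ yields
\[
 \rho-\sum_{r\le R}G_r(t_n)\le\Bigl(1+\frac\rho{\Gamma_m}\Bigr)\sum_{r>R}\Gamma_r
 +(1+\eps)\Bigl(\rho-\sum_{i\le m}ic_i(s_n)\Bigr).
\]
Let $n\to\infty$, using Lemma~\ref{lem:slow}. Then let $R\to\infty$, $m\to\infty$ and $\eps\to0$, in this order. The result is $\rho-M(z')\le\rho-M(z)$, which contradicts $z'<z$. \qed

\section{Convergence to equilibrium (critical and supercritical)}\label{s:super}

\subsection{Strategy and results}
It remains to prove the following.

\begin{proposition}\label{prop:super}
If $\rho\ge\rho_s$, $V(c(0))<\infty$ and condition (iii) of Theorem~\ref{thm:general} holds, then $V_\infty=V_\rho$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii) and Theorem~\ref{thm:main}]
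If $V_\infty=V_\rho$, then each term on the right of \eqref{relent} tends to $0$, which is \eqref{weak}. Together with part (i), this proves part (iii).

Under \eqref{explower} we have $w_r=O(r)$ and, by Assumption~\ref{ass}, $|\log Q_r|=O(r)$. So every solution has finite free energy and satisfies (iii). For $\rho\ge\rho_s$ the limit of $V$ is given by Proposition~\ref{prop:super}. For $\rho<\rho_s$ it follows from \eqref{strong}, the bound on $|\log Q_r|$ and the continuity of $\sum c_r(\log c_r-1)$.
\end{proof}

For the rest of the section let $z_s=1$, as in \S\ref{s:scaling}. Then $\sum Q_r\le\rho_s\le\rho$. For a parameter $y\ge1$ define
\[
 \kappa_l=a_lQ_ly^{l+1},\qquad S_r=\sum_{1\le l<r}\frac1{\kappa_l},\qquad
 \psi_r=\log(1+S_r),\qquad g_r=\frac{c_r}{Q_ry^r}.
\]
Thus $S$ is the scale function of the chain with birth rates $a_ry$ and death rates $b_r$. Directly from the definitions,
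\begin{gather}
 a_lc_1c_l=\kappa_lg_1g_l,\qquad b_{l+1}c_{l+1}=\kappa_lg_{l+1},\qquad g_1=c_1/y, \label{gform}\\
 w_r-r\log y\le\psi_r\le w_r+\log r . \label{psiw}
\end{gather}

We need three estimates. The first says that $c_r$ can greatly exceed $Q_ry^r$ only if $S_rD$ is large.

\begin{lemma}\label{lem:flat}
At any positive time at which $c_1\le y$, one has $g_r\le2g_1^r+2S_rD$ for all $r\ge2$.
\end{lemma}

The second limits how fast clusters reach sizes where $S_r$ is large.

\begin{lemma}\label{lem:flux}
Let $c_1\le y$ on $[s,t]$ and $m\ge1$. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\varphi(0)=0$ and $\varphi'(0)<\infty$. Then $u_r=\varphi\bigl((S_r-S_m)^+\bigr)$ satisfies
\[
 \sum_ru_rc_r(t)\le\sum_ru_rc_r(s)+\varphi'(0)\int_s^tg_m(\tau)\dd\tau .
\]
\end{lemma}

The third holds for arbitrarily long times below saturation.

\begin{lemma}\label{lem:moment}
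Let $c_1\le z<1$ on $[s,t]$, and let $c_r(s)\le2Q_rz^r+e_r$ with $e_r\ge0$ for $r\ge2$. Then for every $R\ge2$,
\[
 \sum_{r\ge R}\psi_rc_r(t)\le2\sum_{r\ge R}\psi_rQ_rz^r+\sum_{r\ge2}\psi_re_r .
\]
\end{lemma}

These are combined as follows. If $V_\infty>V_\rho$, then whenever $c_1$ is near $1$ the surplus free energy sits in large clusters. Lemmas~\ref{lem:flat} and~\ref{lem:flux} show that this costs dissipation, so such times are rare. Their rarity improves the bound of Lemma~\ref{lem:flux}, and produces a time at which $c_1$ is away from $1$ and the large clusters have a small $\psi$-moment. By Lemma~\ref{lem:moment} this moment is still small when $c_1$ next approaches $1$. It is then too small to carry the surplus.

\subsection{Proof of Lemmas~\ref{lem:flat}--\ref{lem:moment}}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $d_l=|\sqrt{g_{l+1}}-\sqrt{g_1g_l}|$. By \eqref{Dsqrt} and \eqref{gform}, $\sum_l\kappa_ld_l^2\le D$. Since $g_1\le1$, iteration and the Cauchy--Schwarz inequality give
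\[
 \sqrt{g_r}\le g_1^{r/2}+\sum_{l<r}d_l\le g_1^{r/2}+\sqrt{S_rD}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
For $l\ge m$ write $u_{l+1}-u_l=\pi_l/\kappa_l$. The numbers $\pi_l$ are slopes of successive chords of $\varphi$, so $\varphi'(0)\ge\pi_m\ge\pi_{m+1}\ge\dots\ge0$. For $N\ge m$,
\[
 \sum_ru_{\min\{r,N+1\}}c_r=\sum_{l=m}^N\frac{\pi_l}{\kappa_l}\,G_{l+1}.
\]
By \eqref{tails} and \eqref{gform}, the time derivative of this sum is
\[
 \sum_{l=m}^N\pi_l(g_1g_l-g_{l+1})\le\sum_{l=m}^N\pi_l(g_l-g_{l+1})\le\pi_mg_m .
\]
Integrate over $[s,t]$ and let $N\to\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $q$ solve \eqref{qsystem} with $q_r(s)=e_r$ for $2\le r\le N$. Then $q_r\ge0$. With $h_r=q_r/(Q_ry^r)$ we have $h_1=0$ and $K_l\le\kappa_l(h_l-h_{l+1})$ for $l<N$. Write $\psi_{l+1}-\psi_l=\pi_l/\kappa_l$, where $\pi_l\ge0$ is nonincreasing. Since $\psi_1=0$,
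\[
 \ddt\sum_{r=2}^N\psi_rq_r=\sum_{l<N}(\psi_{l+1}-\psi_l)K_l\le\sum_{l<N}\pi_l(h_l-h_{l+1})\le0 .
\]

Lemma~\ref{lem:max} applies with $\alpha=2$ and $\beta=\rho/N$. For $R\le n\le N$ we therefore have, at time $t$,
\begin{align*}
 \sum_{r=R}^n\psi_rc_r&\le\psi_RG_R+\sum_{r=R+1}^n(\psi_r-\psi_{r-1})G_r
 \le\sum_{r=R}^N\psi_rp_r+\frac{\rho\psi_n}N\\
 &\le2\sum_{r\ge R}\psi_rQ_rz^r+\sum_{r\ge2}\psi_re_r+\frac{\rho\psi_n}N .
\end{align*}
Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:super}}\label{s:proofsuper}
First apply Lemma~\ref{lem:flux} with $y=\max\{1,\rho\}$, $s=0$, $m=1$ and $\varphi(x)=\log(1+x)$. In view of \eqref{psiw} and (iii), this shows
\begin{equation}\label{wmoment}
 \sum_rw_rc_r(t)<\infty\qquad\text{for all } t\ge0 .
\end{equation}

The free energy of the equilibrium with monomer concentration $z\in(0,1]$ is
\[
 v(z)=\sum_{r\ge1}Q_rz^r(r\log z-1).
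\]
Each term is nonincreasing in $z$ and bounded in modulus by $Q_r$. So $v$ is continuous, and $v(1)=V_\rho$.

By \eqref{relent}, $V_\infty\ge V_\rho$. Suppose for a contradiction that $V_\infty>V_\rho$. Fix $0<z_1<z_2<1$ and $0<\delta\le1$ with $V_\infty\ge v(z_1)+8\delta$. From now on let
\[
 \gamma=\min\Bigl\{\frac{2\delta}\rho,\ \log\frac1{z_1}\Bigr\},\qquad y=e^{\gamma/8},
 \qquad\text{so that}\quad\rho\log y\le\frac\delta4 .
\]
By Lemma~\ref{lem:slow} there is $t_0>0$ with $c_1\le y$ on $[t_0,\infty)$. By \eqref{psiw} and \eqref{wmoment},
\begin{equation}\label{psimoment}
 \sum_r\psi_rc_r(t_0)<\infty .
\end{equation}
Since $\limsup\psi_r^{1/r}\le1$ by (iii), we can fix $R\ge2$ such that
\begin{equation}\label{choiceR}
 \sum_{r<R}Q_rz_1^r(r\log z_1-1)<v(z_1)+\delta,\qquad 2\sum_{r\ge R}\psi_rQ_rz_2^r\le\delta .
\end{equation}
Let $H=\{t\ge t_0:c_1(t)\ge z_1\}$. Constants $C$ below may depend on the solution and on these choices, but not on $t$, $T$, $m$ or $j$.

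\medskip
\noindent\emph{Step 1: The surplus at times in $H$.}
For $t\ge t_0$, Lemma~\ref{lem:flat} gives $c_r/Q_r\le2y^r(1+S_rD)$. As $\log2<1$,
\[
 V_\infty\le V(c(t))\le\sum_{r<R}c_r\Bigl(\log\frac{c_r}{Q_r}-1\Bigr)+\rho\log y+\sum_{r\ge R}c_r\log(1+S_rD).
\]
When $t\to\infty$ in $H$, all limit points of $c_1(t)$ lie in $[z_1,1]$. By Lemma~\ref{lem:slow}, the monotonicity of the terms of $v$ and \eqref{choiceR}, the first sum is eventually at most $v(z_1)+\delta$. Hence there is $t_1\ge t_0$ such that
\begin{equation}\label{surplus}
 \sum_{r\ge R}c_r(t)\log\bigl(1+S_rD(t)\bigr)\ge6\delta\qquad\text{for all } t\in H,\ t\ge t_1 .
\end{equation}

For a bound in the other direction, apply Lemma~\ref{lem:flux} with $s=t_0$, $m=1$ and $\varphi(x)=\log(1+\delta x/T)$. The integral term is at most $\delta$ for $t\le T$. The initial term tends to $0$ as $T\to\infty$, by \eqref{psimoment} and dominated convergence. So for all large $T$,
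\begin{equation}\label{reach}
 \sum_rc_r(t)\log\Bigl(1+\frac{\delta S_r}T\Bigr)\le2\delta\qquad\text{for } t_0\le t\le T .
\end{equation}

\medskip
\noindent\emph{Step 2: The set $H$ is small.}
Let $T$ be large, $m\ge2$ and $t\in H\cap[t_1,T]$. For $r\le m$ use $\log(1+S_rD)\le S_mD$. For $r>m$ use
\[
 \log(1+S_rD)\le\log(1+TD/\delta)+\log(1+\delta S_r/T).
\]
Then \eqref{surplus}, \eqref{reach} and $G_{m+1}\le\rho/m$ give
\[
 4\delta\le\rho S_mD+\frac\rho m\log\Bigl(1+\frac{TD}\delta\Bigr).
\]
One of the two terms on the right is at least $2\delta$. So either $D\ge2\delta/(\rho S_m)$ or $D\ge\delta(e^{\gamma m}-1)/T$, and in both cases
\[
 1\le C(S_m+Te^{-\gamma m})D(t).
\]
We integrate over $H\cap[t_1,T]$. Since $D$ is integrable and $S_m\ge S_2>0$, it follows that
\[
 |H\cap[t_0,T]|\le C(S_m+Te^{-\gamma m}).
\]
On $[t_0,\infty)$ we have $g_1\le1$, and outside $H$ we have $g_1\le z_1\le e^{-\gamma}$. Lemma~\ref{lem:flat} now yields
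\begin{equation}\label{intg}
 \int_{t_0}^Tg_m\dd t\le C\bigl(S_m+Te^{-\gamma m}\bigr)\qquad\text{for all } m\ge2\text{ and all large } T .
\end{equation}

\medskip
\noindent\emph{Step 3: Few clusters pass a suitable size.}
Define
\[
 T_j=(1+S_j)\,y^{2j},\qquad L_j=\log(1+T_j/\delta).
\]
Then $T_j\to\infty$. By \eqref{psiw} and (iii),
\begin{equation}\label{Lsub}
 L_je^{-\eps j}\to0\qquad\text{for every }\eps>0 .
\end{equation}
We claim that for infinitely many $j$,
\begin{equation}\label{few}
 L_j\,G_j(t)\le\delta\qquad\text{for all } t\in[t_0,T_j].
\end{equation}

Suppose first that $S_j\le y^j$ for infinitely many $j$. For these $j$ we have $L_j\le3j\log y+C$. Hence $L_jG_j\le\rho L_j/j\le3\delta/4+C/j$, and \eqref{few} follows.

Otherwise $S_j>y^j$ for all large $j$. Then $S_m\le S_{2m}^{2/3}$ for infinitely many $m$. Indeed, if $S_{2m}<S_m^{3/2}$ for all large $m$, then $\log S_{2^k}=O((3/2)^k)$, contrary to $\log S_{2^k}>2^k\log y$. Take such an $m$, large, and put $j=2m$. Then $S_j-S_m\ge S_j/2$.

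Apply Lemma~\ref{lem:flux} with $\varphi(x)=\min\{1,x/(S_j-S_m)\}$. Here $u_r=1$ for $r\ge j$, and $u_r\le\min\{1,S_r/S_j\}$ for all $r$. Using \eqref{intg} and $e^{-\gamma m}=y^{-4j}$, we obtain for $t\in[t_0,T_j]$
\begin{align*}
 G_j(t)&\le\sum_rc_r(t_0)\min\Bigl\{1,\frac{S_r}{S_j}\Bigr\}+C\,\frac{S_m+T_jy^{-4j}}{S_j}\\
 &\le\sum_rc_r(t_0)\min\Bigl\{1,\frac{S_r}{S_j}\Bigr\}+C\bigl(y^{-j/3}+y^{-2j}\bigr).
\end{align*}
After multiplication by $L_j$, the last term tends to $0$ by \eqref{Lsub}.

For the sum, note that $T_j\le(1+S_j)^3$, so $L_j\le4\log(1+S_j)$ for large $j$. By concavity and monotonicity of the logarithm,
\[
 L_j\min\{1,S_r/S_j\}\le4\log(1+S_j)\min\{1,S_r/S_j\}\le4\psi_r .
\]
For fixed $r$ the middle expression tends to $0$, since $S_j\to\infty$. By \eqref{psimoment} and dominated convergence, $L_j$ times the sum also tends to $0$. This proves \eqref{few}.

\medskip
\noindent\emph{Step 4: The next return to $H$.}
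Let $j$ be large and satisfy \eqref{few}, and write $T=T_j$. Since $D$ is integrable, there is $s\in[T/2,T]$ with $D(s)\le\delta/T$. Comparing \eqref{surplus} with \eqref{reach}, we see that $s\notin H$, that is, $c_1(s)<z_1$. By Lemma~\ref{lem:flat}, for $2\le r<j$,
\[
 c_r(s)\le2Q_rz_2^r+2Q_r\frac{y^jS_j}T\le2Q_rz_2^r+2Q_ry^{-j}.
\]
Put $e_r=2Q_ry^{-j}$ for $r<j$, and $e_r=c_r(s)$ for $r\ge j$. We have $\psi_r\le L_j$ for $r<j$, and $\psi_r\le L_j+\log(1+\delta S_r/T)$ for all $r$. By \eqref{reach}, \eqref{Lsub} and \eqref{few}, for $j$ large,
\begin{equation}\label{rest}
 \sum_{r\ge2}\psi_re_r\le2\rho L_jy^{-j}+L_jG_j(s)+2\delta\le4\delta .
\end{equation}

By \eqref{limsup} there is a first time $s'>s$ with $c_1(s')=z_2$. If $j$ is large, Lemma~\ref{lem:slow} gives $c_1>z_1$ on $[s'-1,s']$. In particular $s'-1>s$. Since $D$ is integrable, for large $j$ this interval contains a time $t$ with $D(t)\le1$. Then $t\in H$, and $c_1\le z_2$ on $[s,t]$. From \eqref{surplus}, Lemma~\ref{lem:moment}, \eqref{choiceR} and \eqref{rest} we conclude that
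\[
 6\delta\le\sum_{r\ge R}\psi_rc_r(t)\le\delta+4\delta .
\]
This contradiction shows that $V_\infty=V_\rho$. \qed

\section{Data of infinite free energy: Proof of Theorem~\ref{thm:example}}\label{s:example}

The example consists of long blocks of sizes on which clusters grow almost freely. Each block initially holds a few clusters at its lower end, and these keep absorbing monomers.

Let $m_0=0$ and $m_{k+1}=2^{k+2}(m_k+1)$, and let $B_k=\{m_k+1,\dots,m_{k+1}\}$. Define
\[
 b_r=\beta_k:=\frac1{2m_{k+2}^2}\quad\text{for } r\in B_k,\ r\ge2,\qquad
 a_r=1\quad\text{for } r\notin\{m_1,m_2,\dots\}.
\]
For $r\in B_k$ with $k\ge1$, the coefficient $Q_r$ is proportional to $a_{m_k}$ and does not involve $a_{m_l}$ for $l>k$. We can therefore choose $a_{m_k}\in(0,1]$ successively so that $Q_r\le r^{-r}$ on $B_k$. Then $Q_r^{1/r}\to0$.

Take the initial data
\[
 c_{m_k+1}(0)=n_k:=\frac{\rho\,2^{-k}}{m_k+1}=\frac{4\rho}{m_{k+1}}\quad(k\ge1),\qquad
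 c_r(0)=0\ \text{ otherwise}.
\]
Their mass is $\rho$. Let $c$ be any solution with these data.

Fix $k\ge1$ and let $0\le t\le T\le m_{k+2}^2$, so that $\beta_kT\le1/2$. By \eqref{tails}, $\dot G_{m_k+1}\ge-\beta_kG_{m_k+1}$, and so $G_{m_k+1}(t)\ge n_k/2$. Also $G_{m_{k+1}}\le\rho/m_{k+1}=n_k/4$. The function $Y=\sum_{r\in B_k}G_r$ takes values in $[0,\rho]$ and satisfies
\[
 \dot Y=\sum_{r=m_k}^{m_{k+1}-1}J_r\ge c_1\bigl(G_{m_k+1}-G_{m_{k+1}}\bigr)-\beta_k\rho
 \ge\frac{\rho}{m_{k+1}}\,c_1-\beta_k\rho .
\]
Hence $\int_0^Tc_1\dd t\le\frac32m_{k+1}$. Choosing $k$ with $m_{k+1}^2\le T\le m_{k+2}^2$, we obtain
\[
 \int_0^Tc_1\dd t\le\tfrac32\sqrt T\qquad\text{for all } T\ge m_2^2 .
\]
Finally, integration of $\dot G_{r+1}=J_r$ gives $b_{r+1}\int_0^Tc_{r+1}\dd t\le\rho\int_0^Tc_1\dd t+\rho$ for every $r\ge1$. So all the time averages tend to $0$. \qed

\end{document}
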